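# Exact level ordering in a non-integrable spin cluster

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the rule that orders the quantum levels of three spins $S$ coupled by easy-plane exchange. Houle, Zhang and Henley observed numerically that the degeneracies inside each cluster of levels (polyad) repeat the pattern (2,1,1,2). We show that the pattern is exact for every $S$ and every total spin $L$, for anisotropy up to a constant times $L/S^2$. This fixes the order of the entire spectrum up to anisotropy of order $S^{-2}$, and that exponent is optimal. At fixed anisotropy and large $S$, we prove the pattern for each polyad near the ferromagnetic and antiferromagnetic states and obtain the fine splittings in closed form. The proof also gives the exact level ordering of the biquadratic spin triangle.

## I. INTRODUCTION

Where the classical motion of large spins is nearly regular, quantum levels gather into clusters associated with symmetry-related tori, and tunneling splits the clusters. The resulting sequences of symmetry labels are familiar from molecular rotation spectra [1]. Henley and Zhang [2] found such a sequence for four spins with biquadratic coupling, and traced it to interference between tunneling paths (see also Ref. [3]).

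Houle, Zhang and Henley [4] found the same sequence numerically in the three-spin cluster [5,6]

$$H=\sum_{i<j}\left(\mathbf S_i\cdot\mathbf S_j-\sigma S_i^zS_j^z\right).\tag{1}$$

They saw it near the isotropic limit, the ferromagnetic (FM) maximum and the antiferromagnetic (AFM) minima. They interpreted it by quantizing a reduced flow on a sphere, whose two coefficients they estimated from the spectrum.

These semiclassical arguments do not bound the errors in the tiny splittings that decide the order, so they leave open whether the sequence has exceptions. Exact work on related clusters treats isotropic bilinear exchange [7] or particular small spins [8]. We know of no proof of the sequence for general $S$, even to first order in $\sigma$.

Section II states our results. Section III solves the first-order problem by showing that levels can never cross. Section IV extends this to finite $\sigma$, and Sec. V treats the FM and AFM limits.

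## II. LEVEL CLUSTERING

Label the spins $j=0,1,2$ and put $\mathbf L=\sum_j\mathbf S_j$. As in Ref. [4] we take $L^z=0$, so $S$ is an integer. Up to a constant,

$$H=\tfrac12\mathbf L^2+\tfrac{\sigma}{2}Q,\qquad Q=\sum_j(S_j^z)^2,\qquad 0\le Q\le 2S^2 .\tag{2}$$

The states of total spin $L$ form a space $\mathcal M_L$ of dimension $P=N+1$, where $N=\min(2L,3S-L)$. *Polyad $L$* is the set of $P$ states that emerges from $\mathcal M_L$. By the min-max principle it lies in $\frac12L(L+1)+[0,\sigma S^2]$, and no other level enters this interval while $\sigma S^2<L$.

Permutation symmetry sorts the levels into singlets A, with wavenumber $k=0$, and doublets E, with $k=\pm2\pi/3$. We say that $P$ states obey the *ordering law* if they have no other degeneracy and, from the lowest level up, read

$$\begin{aligned}&\mathrm{A\,E\,E\,A\,A\,E\,E\,A\,A}\dots&&(P\text{ odd}),\\ &\mathrm{E\,A\,A\,E\,E\,A\,A\,E\,E}\dots&&(P\text{ even}).\end{aligned}\tag{3}$$

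This is the pattern reported in Ref. [4].

**Theorem 1.** For every integer or half-integer $S$ and every $L$, the operator $-\sum_{i<j}(\mathbf S_i\cdot\mathbf S_j)^2$ obeys the ordering law on the multiplicity space of total spin $L$. The singlets are alternately symmetric and antisymmetric. The lowest singlet is antisymmetric exactly when $S-L$ is positive and odd.

The case $L=S$ is the spin-zero sector of the four-spin model of Ref. [2].

**Theorem 2.** There is an absolute constant $c>0$ such that, for all integers $S\ge1$ and $1\le L\le 3S$, polyad $L$ of $H$ obeys the ordering law whenever
$$0<\sigma\le cL/S^2 .$$
Its singlets carry the labels given in Theorem 1.

**Theorem 3.** Fix $0<\sigma<3$ and $N$. For all large $S$, the polyad with $N$ spin-wave quanta at the FM maximum obeys the ordering law with $P=N+1$. The same holds at the AFM minima, except that each level appears twice, with separation smaller than any power of $1/S$.

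The energies are $E_N(S)+\alpha\kappa^2+O(1/S)$, where $\kappa=-N,-N+2,\dots,N$. The two singlets with $|\kappa|=3r>0$ are split by

$$\delta_r=\frac{2|\beta|^r}{(36\alpha)^{r-1}[(r-1)!]^2S^r}\;\frac{\left(\frac{N+3r}2\right)!}{\left(\frac{N-3r}2\right)!}\,\bigl[1+O(1/S)\bigr].\tag{4}$$

With $\xi=\sqrt{3/(3-\sigma)}$ and $\epsilon=\sqrt{2\sigma/3}$, the coefficients are

$$\text{FM:}\quad\alpha=\frac{\sigma(4-\sigma)}{32(3-\sigma)},\qquad|\beta|=\frac{(\xi^2-1)(5\xi^4+2\xi^2+1)}{96\,\xi^3},\tag{5}$$

$$\text{AFM:}\quad\alpha=\frac{1+\sigma}4,\qquad|\beta|=\frac5{12}\,\epsilon(1+\epsilon^2).\tag{6}$$

## III. GENERIC BEHAVIOR: THE POLYAD MATRIX

### A. Polynomial basis

Let $\mathbf J_j=\mathbf L-\mathbf S_j$ and $W=\sum_j\bigl(\mathbf J_j^2-\frac13\sum_i\mathbf J_i^2\bigr)^2$. At fixed $L$, $W$ equals $4\sum_{i<j}(\mathbf S_i\cdot\mathbf S_j)^2$ plus a constant.

Represent states by polynomials $f(w_0,w_1,w_2)$ of degree at most $2S$ in each variable, with
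$$S_j^-=\partial_j,\qquad S_j^z=w_j\partial_j-S,\qquad S_j^+=2Sw_j-w_j^2\partial_j .$$
Write $w_j=\eta+p\,\omega^j+q\,\omega^{-j}$, where $\omega=e^{2\pi i/3}$. Then $\Delta=p^3-q^3$ is proportional to $\prod_{i<j}(w_i-w_j)$.

Lowest-weight vectors of spin $L$ are independent of $\eta$ and have degree $3S-L$. They are $\varphi(p,q)$ for $L\ge S$ and $\Delta^{S-L}\varphi(p,q)$ for $L\le S$, with $\varphi$ any form of degree $N$. Indeed, these satisfy the degree bounds and span $N+1$ dimensions.

In the variables $x=w_1-w_2$ and $y=w_0-(w_1+w_2)/2$, we have $\mathbf J_0^2=2S(2S+1)-D_S$, where

$$\begin{aligned}D_s&=-x^2\partial_x^2+\tfrac14x^2\partial_y^2+4s\,x\partial_x\\ &=-\tfrac13(p-q)^2(\partial_p^2+\partial_q^2-\partial_p\partial_q)+2s(p-q)(\partial_p-\partial_q).\end{aligned}\tag{7}$$

Since $\Delta\propto x(y^2-x^2/4)$, differentiation gives
$$D_S(\Delta^m\varphi)=\Delta^m\bigl[D_{S-m/2}+m(4S+1-m)\bigr]\varphi\quad\text{when }\deg\varphi=2(S-m).$$
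This is a form of Regge symmetry [9]. Thus $W$ always acts on $\varphi$ through $D_s$, with $s=S$ for $L\ge S$ and $s=(S+L)/2$ for $L\le S$. In both cases $2s\ge N$, and
$$\nu\equiv6s+2-N=3S+L+2 .$$

Put $|a,b\rangle=p^aq^b$, with $a+b=N$ and $\kappa=a-b$. This monomial has $k=0$ exactly when 3 divides $\kappa$. Equation (7) gives $D_s=\text{const}-\frac13(Z+\bar Z)$, where
$$Z|a,b\rangle=b(\nu-b)|a+1,b-1\rangle+a(a-1)|a-2,b+2\rangle$$
and $\bar Z$ is obtained by exchanging $p$ and $q$. Cyclic permutations multiply $Z$ and $\bar Z$ by conjugate cube roots of unity. Hence $W=\frac13(Z\bar Z+\bar ZZ)$, or

$$\begin{gathered}W|a,b\rangle=d_{ab}|a,b\rangle+t_b|a+3,b-3\rangle+t_a|a-3,b+3\rangle,\\ t_b=\tfrac23b(b-1)(b-2)(\nu+1-b),\\ 3d_{ab}=\varrho^2+[\nu(\nu-N-1)-6]\varrho+2N(N+2),\qquad \varrho=2ab+N .\end{gathered}\tag{8}$$

### B. Absence of crossings

Fix $N$ and let $s\ge N/2$ vary continuously. The operator $W$ still commutes with permutations, and it has two further properties.

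*(i) The spectrum is real and simple in each sector of fixed $k$.* By Eq. (8), $W$ is tridiagonal there. Its off-diagonal entries are positive because $\nu\ge2N+2$.

*(ii) Each eigenspace contains at most one independent vector of each parity under $1\leftrightarrow2$.* Use the monomials $x^ry^{N-r}$, of parity $(-1)^r$. The operator $D_s$ never lowers $r$. Its cyclic images are
$$(y-\tfrac x2)^2\partial_y(\partial_x-\tfrac12\partial_y)+2s(y-\tfrac x2)(\tfrac32\partial_y-\partial_x)$$
and the same expression with $x\to-x$. They lower $r$ by at most one, with coefficients $\mp r(2s-N+r)$. Therefore $W$ lowers $r$ by at most two, with coefficient
$$2r(r-1)(2s-N+r)(2s-N+r-1)\ne0\qquad(r\ge2).$$
The eigenvalue equation thus determines every coefficient of given parity from the lowest one.

By (i), two singlets cannot coincide. A doublet contains vectors of both parities, so by (ii) it cannot coincide with any other level. The order of the levels is therefore independent of $s$.

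As $s\to\infty$, $3W/\nu^2$ tends to the diagonal matrix $\varrho=N+\frac12(N^2-\kappa^2)$. So the levels of $-W$ increase with $|\kappa|$. The value $\kappa=0$ gives one singlet, each nonzero $|\kappa|$ divisible by 3 gives two singlets, and every other $|\kappa|$ gives a doublet. This is the sequence (3), the same as in the oscillation theorem for Hill's equation [10].

Finally, the $k=0$ block is invariant under $a\leftrightarrow b$. By Sturm's theorem its $n$th eigenvector from the top has $n-1$ sign changes. The parities therefore alternate, starting with even. For $L<S$ the factor $\Delta^{S-L}$ contributes the sign $(-1)^{S-L}$. This proves Theorem 1.

### C. First order in the anisotropy

Let $T$ be the block of $Q$ acting within $\mathcal M_L$, with $L\ge1$. By the Wigner–Eckart theorem, the traceless symmetric part of $\sum_jS_j^aS_j^b$ equals that of $L^aL^b$ times an operator $\tau$ on the multiplicity space. Contraction with $L^aL^b$ gives
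$$\tfrac16L(L+1)(2L-1)(2L+3)\,\tau=\sum_j(\mathbf S_j\cdot\mathbf L)^2+\text{const}=\tfrac14W+\text{const}.$$
The $zz$ component at $L^z=0$ is $-\frac13L(L+1)\tau$, so

$$T=\text{const}-\frac{W}{2(2L-1)(2L+3)} .\tag{9}$$

Thus $T$ obeys the ordering law. For $L\le S$ the denominator is $2(P^2-4)$. This supplies the factor $P^{-2}$ conjectured in Ref. [4] to explain the scaling of the isotropic polyads.

## IV. ISOTROPIC LIMIT AT FINITE ANISOTROPY

The smallest gaps of $T$ can be exponentially small in $P$, so bounding level shifts would give only an exponentially small range of $\sigma$. Instead we show that properties (i) and (ii) survive the coupling between polyads. We choose norms in which the hopping in one direction dominates.

Below, $\ell$ is a running total spin. The symbols $C$ and $O(\cdot)$ involve only absolute constants. The parameter $\theta\ge3$ will be fixed at a large absolute value, and $C_\theta$ depends only on $\theta$.

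### A. A criterion for simple levels

Let $\Sigma$ be the sector $k=0$ or one of the two exchange-parity sectors. Give each $\mathcal M_\ell$ a norm, and set $\|\psi\|=\sum_\ell\|\psi_\ell\|$.

**Lemma.** Suppose that, for some $M\ge4$:

(a) $\|Q\psi\|\le MS^2\,\frac{L+\ell+1}{2L+1}\|\psi\|$ for all $\ell$ and all $\psi\in\mathcal M_\ell$;

(b) $\|(T-\mu)\psi\|\ge S^2\|\psi\|$ for all $\mu\in[0,2S^2]$ and all $\psi$ in a subspace of $\Sigma\cap\mathcal M_L$ of codimension at most one.

If $0<\sigma S^2\le L/[M(M+1)]$, then every level of polyad $L$ is simple within $\Sigma$.

*Proof.* Otherwise there is an eigenvector $\psi\neq0$ in $\Sigma$ whose component $\psi_L$ lies in the subspace of (b). Write its energy as $\frac12L(L+1)+\frac\sigma2\mu$, with $0\le\mu\le2S^2$. Then
$$(\ell-L)(L+\ell+1)\psi_\ell=-\sigma[(Q-\mu)\psi]_\ell .$$
Put $\Xi=\sum_{\ell\ne L}\frac{L+\ell+1}{2L+1}\|\psi_\ell\|$. The equations with $\ell\ne L$, together with (a), give
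$$(2L+1)\,\Xi\le2M\sigma S^2(\|\psi_L\|+\Xi).$$
The equation with $\ell=L$, together with (a) and (b), gives $\|\psi_L\|\le M\,\Xi$. Hence $(2L+1)\Xi\le2L\,\Xi$, so $\psi=0$. ∎

We now verify the hypotheses with an absolute $M$. All our norms are weighted sums of the absolute values of coefficients. The *weighted entry* of an operator is the modulus of a matrix entry, times the norm of the target basis vector, divided by that of the source.

### B. Exchange sectors

Use the orthonormal states $|\ell,J\rangle$, where $J$ is the spin of the pair $(1,2)$. Their exchange parity is $(-1)^J$. We have
$$Q=\tfrac32F^2+\tfrac12G^2,\qquad F=S_0^z,\qquad G=S_1^z-S_2^z .$$
Define
$$r_1=\ell+J-S,\quad r_2=\ell+J+S+1,\quad r_3=S+J-\ell,\quad r_4=S+\ell-J,$$
$$\Gamma_{\ell J}^2=\frac{r_1!\,r_2!\,r_3!}{r_4!}\prod_{i=0}^{J-1}\frac{(2S-i)(2S+i+2)}{(2i+1)(2i+3)} .$$
Up to Hermitian conjugation, the standard vector-operator formulas [11] give only the elements

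$$|\langle\ell+1,J|F|\ell,J\rangle|=\frac{\sqrt{(r_1+1)(r_2+1)r_3(r_4+1)}}{2\sqrt{(2\ell+1)(2\ell+3)}},$$

$$|\langle\ell',J+1|G|\ell,J\rangle|=\frac{\Gamma_{\ell',J+1}/\Gamma_{\ell J}}{2\sqrt{(2\ell+1)(2\ell'+1)}},\qquad\ell'=\ell\pm1 .$$

With standard phases, the sign of the second element depends only on $\ell'-\ell$.

Give $|\ell,J\rangle$ the norm $[\theta S(2\ell+1)]^{J-S}/\Gamma_{\ell J}$. The weighted entries are then as follows.

- When $G$ raises $J$, they equal $\frac12\theta S\left(\frac{2\ell'+1}{2\ell+1}\right)^{J-S+1/2}$. Since $|J-S|\le\ell$, they lie between $\theta S/C$ and $C\theta S$.
- When $G$ lowers $J$, they are $O(S/\theta)$, because the product of two opposite entries is at most $4S^2$.
- Those of $F$ are at most $C\,r_3(r_4+1)/(\ell+1)$ or $C(r_1+1)(r_2+1)/(\ell+1)$. Both are $O(S)$, since $r_1,r_4\le2\ell$ and $r_2,r_3\le6S+1$.

Thus $\|Q\|\le C\theta^2S^2$, which gives (a).

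In $T$, the step $J\to J+2$ passes through $\ell=L\pm1$. The two paths have the same sign, so the weighted entry is at least $\theta^2S^2/C$. The rest of $T-\mu$ has norm $O(S^2)$. For large $\theta$, (b) therefore holds on vectors with no component at the largest $J$ of the given parity.

### C. The sector $k=0$

We first map the cluster exactly onto a rotor. Such a description is known as a low-energy theory of the isotropic triangle [12].

For $g\in SL(2,\mathbb C)$, let $w_j=g(\omega^j)$ be the Möbius image of $\omega^j$, and define
$$\Psi_f(g)=f(w)\,\Delta(w)^{-S}.$$
Partial fractions give $(p,q)=(g_{22},-g_{21})/(g_{21}^3+g_{22}^3)$. Hence $\Psi_f=\prod_j(g_{21}\omega^j+g_{22})^{2S}f(w)$ is a matrix coefficient, on which the total spin acts by left translation. The map $f\mapsto\Psi_f$ is injective, since any three distinct points have the form $g(\omega^j)$.

For $L^z=0$, $\Psi_f$ depends only on $u=g^{-1}(0)$ and $v=g^{-1}(\infty)$, and $w_j\propto(\omega^j-u)/(\omega^j-v)$. These are coordinates on a complexified sphere, with $\mathbf L^2=-(u-v)^2\partial_u\partial_v$. States in $\mathcal M_\ell$ become spherical harmonics of degree $\ell$.

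Let $z_\pm=\sum_j\omega^{\pm j}S_j^z$, so that $Q=\frac23z_+z_-$. On $f/(w_0w_1w_2)^S$ we have $S_j^z=w_j\partial_j$, and the chain rule gives
$$(u^3-1)\partial_u=z_-+uz_+,\qquad(1-v^3)\partial_v=z_-+vz_+ .$$
Up to a constant, $\Psi_f$ is this function multiplied by $[(1-u^3)(1-v^3)/(u-v)^3]^S$. Solving for $z_\pm$ and conjugating by that factor gives

$$\begin{aligned}z_+&=n_+(3S-R_0)+n_0R_+-n_-R_-,\\ z_-&=-n_-(3S+R_0)+n_0R_--n_+R_+ .\end{aligned}\tag{10}$$

Here $(n_-,n_0,n_+)=(1,\,u+v,\,uv)/(u-v)$, and $R_d=u^{d+1}\partial_u+v^{d+1}\partial_v$ for $d=0,\pm1$.

Take the harmonics $e_{\ell K}$, $|K|\le\ell$, defined by $R_+e_{\ell K}=e_{\ell,K+1}$, with $e_{\ell0}$ the Legendre polynomial in $n_0$. They satisfy $R_0e_{\ell K}=Ke_{\ell K}$ and the associated Legendre recurrences

$$\begin{aligned}R_-e_{\ell K}&=-(\ell+K)(\ell-K+1)e_{\ell,K-1},\\ 2(2\ell+1)n_+e_{\ell K}&=e_{\ell-1,K+1}-e_{\ell+1,K+1},\\ (2\ell+1)n_0e_{\ell K}&=(\ell+K)e_{\ell-1,K}+(\ell-K+1)e_{\ell+1,K},\\ 2(2\ell+1)n_-e_{\ell K}&=(\ell+K)(\ell+K-1)e_{\ell-1,K-1}-(\ell-K+1)(\ell-K+2)e_{\ell+1,K-1}.\end{aligned}$$

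Put $L_*=\min(L,S)$ and
$$\chi^3=\frac{\theta S}{2L_*+1}\ge1,\qquad\lambda_\ell=\chi(2\ell+1),\qquad\|e_{\ell K}\|=\lambda_\ell^K .$$
On harmonics of degree $\ell$, the recurrences give $\|n_d\|\le C\chi^d$ and $\|R_d\|\le C(\ell+1)\chi^d$. By Eq. (10), on $\mathcal M_\ell$,

$$\|z_+\|\le CS\chi,\qquad\|z_-\|\le C[S/\chi+(\ell+1)\chi^2].\tag{11}$$

Hence $\|Q\|\le C[S^2+S(\ell+1)\chi^3]$. This proves (a) when $L\le S$.

We next express this norm in the basis of Sec. III. For a lowest-weight vector $f$ of spin $\ell$, let $\iota f=(L^+)^\ell f\in\mathcal M_\ell$. If $\ell\le S$ and $f=\Delta^{S-\ell}\varphi$, then $\Psi_f=\varphi(g_{22},-g_{21})$. The right translation $R_+$ commutes with $\iota$ and acts on $\varphi$ as $-p\,\partial_q$. So $p^aq^b$ corresponds to $(-1)^bb!\,e_{\ell,\ell-b}$, up to a factor independent of $b$. Its norm is therefore proportional to $b!\,\lambda_\ell^{-b}$.

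When $L>S$, we keep the above norm for $\ell\le S$. For $\ell\ge S$ we set
$$\|\iota f\|=C_0S^\ell\|f\|,\qquad\|\eta^ip^aq^b\|=b!\,\lambda_S^{-b},$$
choosing $C_0$ so that the two norms agree at $\ell=S$. Now $\chi^3\le\theta$, so by Eq. (11) the steps of $S_j^z$ within $\ell\le S$ have norm at most $C_\theta S$.

For the remaining steps, the commutation relations give
$$S_j^z\iota f=\frac{\iota(S_j^-f)}{2(2\ell+1)}+\ell\,\iota\tilde f,\qquad \tilde f=S_j^+f+\frac{L^+S_j^zf}{\ell}-\frac{(L^+)^2S_j^-f}{2\ell(2\ell+1)},$$
and $L^-\tilde f=0$. In the polynomial norm, on degrees at most $3S$, multiplication by a variable has norm $O(1)$ and differentiation has norm at most $C_\theta S$. So every spin operator has norm at most $C_\theta S$. For $\ell\ge S$, both $S_j^-f$ and $\tilde f$ then have norm at most $C_\theta S\|f\|$. It follows that $\|S_j^z\|\le C_\theta S$ on the whole space, and (a) holds again.

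In either case the norm on $\mathcal M_L$ gives $|a,b\rangle$ a weight proportional to $b!\,\lambda_{L_*}^{-b}$. By Eqs. (8) and (9), the weighted entry of $T$ for $b\to b-3$ is
$$\frac{(\nu+1-b)\,\lambda_{L_*}^3}{3(2L-1)(2L+3)}\ \ge\ \frac2{27}\,\theta S^2,$$
because $\nu+1-b\ge2S$. The entries for $b\to b+3$ are $O(N^3\nu/L^2)=O(S^2)$. The diagonal entries differ from one another by $O(\nu^2N^2/L^2)=O(S^2)$, and their mean lies in $[0,2S^2]$. For large $\theta$, (b) thus holds on the $k=0$ vectors with no component at the smallest allowed $b$.

### D. Results and discussion

The lemma now excludes every coincidence of two levels in polyad $L$ for $0<\sigma\le cL/S^2$. The levels are continuous in $\sigma$, and as $\sigma\to0$ they are ordered like the eigenvalues of $T$. This proves Theorem 2.

For $0<\sigma\le c/S^2$ the polyads are disjoint, so the symmetry types of all $3S^2+3S+1$ states are known in order of energy.

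*The exponent 2 cannot be improved.* Let $S\to\infty$ with $\bar\sigma=\sigma S^2$ fixed. By Eq. (10), $z_\pm/S\to\pm3n_\pm$ at each $\ell$. The perturbation is bounded by $\bar\sigma$, so large values of $\ell$ decouple uniformly in $S$. The low levels therefore converge to those of the spheroidal operator
$$\tfrac12\mathbf L^2+\tfrac34\bar\sigma(1-n_0^2).$$
For large $\bar\sigma$ this operator has a two-dimensional harmonic well at each pole, and its lowest four levels are A, A, E, E. The order given by Theorem 2 is A, A, E, A.

The theorem also has a consequence at any anisotropy. The number of distinct eigenvalues of a matrix linear in $\sigma$ is maximal outside a finite set. The sector $k=0$ has dimension $S^2+S+1$. Hence, *for each $S$ and all but finitely many $\sigma$, $H$ has exactly $S^2+S+1$ nondegenerate levels and $S^2+S$ doubly degenerate levels.*

## V. FERROMAGNETIC AND ANTIFERROMAGNETIC LIMITS

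### A. Normal form

Put $\hbar=1/S$ and $z_j=S_j^z/S$. Where all $|z_j|<1$, $H/S^2$ is a pseudodifferential operator on the torus of relative azimuths. Its principal symbol is
$$h=\sum_{i<j}\sqrt{(1-z_i^2)(1-z_j^2)}\cos(\phi_i-\phi_j)-\tfrac12(1-\sigma)|z|^2 .$$
It satisfies
$$-\tfrac32+\tfrac\sigma2|z|^2\le h\le3-\tfrac12(3-\sigma)|z|^2 .$$
The extreme eigenstates therefore decay exponentially in $S$ away from $z=0$, and the poles play no role.

We use the following theorem [13]. Within $O(\hbar)$ of a nondegenerate global extremum of the symbol, the eigenvalues agree, with multiplicities and to all orders in $\hbar$, with those of the quantum Birkhoff normal form. The classical limit of that form is the classical normal form. The two AFM wells can be treated separately, with errors $O(\hbar^\infty)$.

Each extremum has two degenerate spin waves $a_\pm$. The normal form conserves $N=n_++n_-$ and can be chosen to respect the symmetries of the extremum. Cyclic symmetry conserves $\kappa=n_+-n_-$ modulo 3, and a reflection exchanges $a_\pm$. At fixed $N$, the normal form of $H$ is therefore

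$$E_N(S)+\alpha\kappa^2+\frac1S\Bigl\{\beta\bigl[(a_+^\dagger a_-)^3+\text{h.c.}\bigr]+\text{diagonal terms}\Bigr\}+O(S^{-2}).\tag{12}$$

Here $\alpha$ and $\beta$ are the classical coefficients of $(I_+-I_-)^2$ and $(\bar a_+a_-)^3$, with $I_\pm=|a_\pm|^2$.

If $\alpha>0$, the levels increase with $|\kappa|$, and the counting of Sec. III B applies. It remains to split the pairs $\kappa=\pm3r$.

The term of order $S^{-j}$ has degree at most $2j+4$ in the oscillators. So $(a_+^\dagger a_-)^{3m}$ first appears at order $S^{2-3m}$. The leading coupling between $\kappa=\pm3r$ thus consists of $r$ steps of the $\beta$ term. The intermediate energy denominators are $36\alpha\,j(r-j)$ for $1\le j<r$, and
$$\langle3r|(a_+^\dagger a_-)^{3r}|{-3r}\rangle=\left(\tfrac{N+3r}2\right)!\Big/\left(\tfrac{N-3r}2\right)!\,.$$
This gives Eq. (4). Theorem 3 follows once we derive Eqs. (5) and (6), since their coefficients are all positive.

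### B. Ferromagnetic limit

Regard $z$ and $\phi$, each with zero sum, as plane vectors. There are no odd terms in $h$, and
$$h_2=-\tfrac12[(3-\sigma)|z|^2+3|\phi|^2],$$
$$h_4=-\tfrac1{16}|z|^4+\tfrac3{16}|\phi|^4+\tfrac58|z|^2|\phi|^2-\tfrac14(\phi\times z)^2 .$$
Let $I=I_++I_-$ and $\Lambda=I_+-I_-=\pm\,\phi\times z$. Averaging over the harmonic motion gives
$$\xi^{-2}\langle|z|^4\rangle=\xi^2\langle|\phi|^4\rangle=\tfrac32I^2-\tfrac12\Lambda^2,\qquad\langle|z|^2|\phi|^2\rangle=\tfrac12(I^2+\Lambda^2).$$
Hence $\alpha=(\xi^2+2-3\xi^{-2})/32$.

Since $h_4$ is rotation invariant, $\beta$ comes only from the average of $h_6$. Write $z_j=\zeta\omega^j+\text{c.c.}$ and $\phi_j=\Phi\omega^j+\text{c.c.}$, with
$$\zeta=i\sqrt{\xi/6}\,(\bar a_+-a_-),\qquad\Phi=(\bar a_++a_-)/\sqrt{6\xi}.$$
The part of $h_6$ containing only $\zeta$ and $\Phi$ is
$$\tfrac9{16}\left(-\zeta^6+3\zeta^4\Phi^2+\zeta^2\Phi^4+\tfrac15\Phi^6\right).$$
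Its coefficient of $(\bar a_+a_-)^3$ is $-(5\xi^3-3\xi-\xi^{-1}-\xi^{-3})/96$. This proves Eq. (5).

As a check, the limit $\sigma\to0$ gives $\alpha\simeq\sigma/24$ and $\beta\simeq-\sigma/36$. Equations (8) and (9) give the same values independently.

### C. Antiferromagnetic limit

The coordinates of Sec. IV C shorten this calculation. Put $\gamma=-1/v$, replace $S^{-1}\partial_u$ and $S^{-1}\partial_\gamma$ by momenta $\pi_u$ and $\pi_\gamma$, and set $X=\pi_\gamma+3u$, $Y=\pi_u+3\gamma$. Equation (10) expresses $h$ in complex canonical coordinates centered at one AFM state:

$$h+\tfrac32=-\tfrac12(1+u\gamma)^2\pi_u\pi_\gamma+\frac{\epsilon^2}2\,\frac{[X+\gamma(1-u^3)\pi_u+\gamma^3\pi_\gamma]\,[Y-u(1+\gamma^3)\pi_\gamma-u^3\pi_u]}{(1+u\gamma)^2}.$$

The symmetric resonant quartic terms all commute. So $\alpha$ and $\beta^2$ do not depend on the choice of symmetric canonical coordinates. The reflection is $(u,\gamma)\to(-\gamma,-u)$.

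The expansion begins
$$h_2=-\tfrac12\pi_u\pi_\gamma+\tfrac{\epsilon^2}2XY,\qquad h_3=\tfrac{\epsilon^2}2(\gamma\pi_uY-u\pi_\gamma X),$$
$$h_4=-u\gamma\left[(1+\tfrac{\epsilon^2}2)\pi_u\pi_\gamma+\epsilon^2XY\right].$$
In imaginary time the linear motion is
$$X=x_++x_-,\quad\pi_\gamma=-\epsilon(x_+-x_-),\quad Y=y_++y_-,\quad\pi_u=-\epsilon(y_+-y_-),$$
with $x_\pm,y_\pm\propto e^{\pm3\epsilon t/2}$. The actions are $I_\pm=\frac23\epsilon\,x_\pm y_\mp$.

Hamilton's equations give the response forced by $h_3$:

$$\delta Y=-\tfrac13\pi_\gamma^2,\qquad\delta\pi_u=-\tfrac13\epsilon^2X^2,\qquad\delta\gamma=\tfrac49\epsilon^2x_+x_-,\tag{13}$$

together with its mirror image. The resonant coefficients follow by averaging the action over the motion corrected by this response.

For the quartic term, put $V=(x_+y_-)^2+(x_-y_+)^2$ and $U=V+4x_+x_-y_+y_-$. Then
$$\langle h_4\rangle=-\tfrac{\epsilon^2}9\left[(1+\epsilon^2+\tfrac12\epsilon^4)U-(1+\tfrac32\epsilon^2)V\right],$$
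$$\tfrac12\langle\delta\cdot\nabla h_3\rangle=-\tfrac{\epsilon^4}{18}(1-\epsilon^2)U .$$
Their sum is $-(1+\sigma)I_+I_-$, so $\alpha=(1+\sigma)/4$.

For $\beta$, set $y_\pm=0$. Then $Y$, $\pi_u$ and $\gamma$ are of second order and are given by Eq. (13). The next response is of fourth order and drops out because the action is stationary. Three terms contribute at sixth order, with the following coefficients of $(x_+x_-)^3$.

| Term | Coefficient |
|---|---|
| $\frac12\epsilon^2\gamma\pi_uY$, from $h_3$ | $-4\epsilon^8/81$ |
| $h_4$ | $+4\epsilon^8/81$ |
| $\frac12\epsilon^2u^2X(2\gamma\pi_\gamma-u\pi_u)$, from $h_5$ | $10\epsilon^4(1+\epsilon^2)/81$ |

Up to a phase, $x_+x_-=\frac3{2\epsilon}\bar a_+a_-$. The total therefore gives $|\beta|=\frac5{12}\epsilon(1+\epsilon^2)$. This proves Eq. (6) and completes Theorem 3.

## VI. CONCLUSION AND SUMMARY

The (2,1,1,2) pattern of the three-spin cluster is an exact ordering law. Its origin is that the polyad matrix is tridiagonal in a basis adapted to cyclic permutations, and lowers the index by only one step in a basis adapted to exchange. Together these facts forbid all crossings. The mechanism survives the coupling between polyads up to $\sigma\sim L/S^2$. At fixed anisotropy, the two coefficients of the reduced flow of Ref. [4] are now explicit in both the FM and AFM limits, and they determine the fine splittings.

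We have not optimized the constant $c$. Theorem 3 holds for each fixed polyad as $S\to\infty$ and is not claimed to be uniform in $P$. We expect it to persist as long as neighboring polyads remain separated, but have not proved this.
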